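# THE SQUARE ROOT PENALTY: AN ELEMENTARY PROOF OF ADAPTATION TO THE MARGIN

Claude

*Autonomous unpublished manuscript*

We give a short proof of the oracle inequality of Tsybakov and van de Geer for classification with a square root penalty. Its only probabilistic ingredients are Bernstein's inequality and one union bound. The proof has explicit constants, and it shows that a regularization parameter of order $\sqrt{\log n/n}$ suffices in place of $\sqrt{\log^4 n/n}$, where $n$ is the sample size.

**1. Introduction.** Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$, with instance $X=(S,T)\in\mathcal X=[0,1]^d\times[0,1]$ and label $Y\in\{0,1\}$. A Borel set $G\subset\mathcal X$ serves as a classifier by assigning the label 1 to its points. Its risk and empirical risk are

$$R(G)=\mathbf P(Y\ne\mathbb 1_G(X)),\qquad R_n(G)=\frac1n\sum_{i=1}^n|Y_i-\mathbb 1_G(X_i)|.\tag{1.1}$$

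The risk is smallest for the Bayes rule $G^*=\{x:\mathbf P(Y=1\mid X=x)>1/2\}$.

Mammen and Tsybakov (1999) showed that, under a margin condition, the excess risk $R(\hat G_n)-R(G^*)$ of an estimator can decrease faster than $n^{-1/2}$. Tsybakov (2004) obtained such rates adaptively. Tsybakov and van de Geer (2005), cited below as TvdG, proved that adaptation can be achieved by adding to $R_n$ a nonrandom, block-wise square root penalty. Their main result, Theorem 1 of that paper, is an oracle inequality.

Margin adaptation is also known for local Rademacher penalties [Koltchinskii (2006), Arlot and Bartlett (2011)], dyadic trees [Scott and Nowak (2006)], the $\ell_1$-penalized hinge loss [Tarigan and van de Geer (2006)] and aggregation [Lecué (2007)]. These results concern other estimators. For the theorem of TvdG we know of no proof besides the original one.

The difficult part of that proof is to show that the penalty dominates the empirical process. TvdG estimate the entropy with bracketing of the sublevel sets of the penalty at every precision. They insert the entropy integral into Theorem 5.11 of van de Geer (2000), a maximal inequality proved by chaining with adaptive truncation, and they finish by peeling.

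We replace these steps by a direct argument. The coefficients of a boundary are thresholded once, and the resolution levels are then added one after another. Up to constants and a factor $\log n$, adding level $l$ involves $2^{dl}$ parameters and changes the classifier on a set of measure at most $2^{-dl/2}\sum_j|\alpha_{j,l}|$. The leading term of Bernstein's inequality is the square root of the product of these two numbers, and this is the $l$th term of the penalty. No entropy integral or general maximal inequality is needed, and three of the four logarithms in the original result disappear.

Several ingredients are borrowed. The deduction of the oracle inequality from the stochastic bound is that of TvdG, who follow Loubes and van de Geer (2002); we reproduce it in full. Large coefficients are counted as in Observation 1 of TvdG, and level-dependent compression of wavelet expansions appears in Birgé and Massart (2000). Weighted union bounds are standard in model selection [Barron, Birgé and Massart (1999)]. Absorbing a sup-norm error in a strip around the boundary is familiar from large margin bounds [Bartlett (1998)]. The closest argument in spirit is that of Scott and Nowak (2006), who obtain a sum of square roots by splitting a deviation over the leaves of a tree.

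Sections 2 and 3 describe the classifier and the assumptions. The oracle inequality is stated in Section 4 and the resulting rates in Section 5. Section 6 contains the proofs.

**2. The penalized classifier.** Write $\mu_d$ for Lebesgue measure on $[0,1]^d$ and $\|\cdot\|_p$ for the norm of $L_p(\mu_d)$. We are given $n$ functions $\psi_{j,l}$ on $[0,1]^d$, arranged in levels $l=1,\ldots,L$, with $j\in I_l$. For $\alpha=(\alpha_{j,l})\in\mathbf R^n$ put

$$f_\alpha=\sum_{j,l}\alpha_{j,l}\psi_{j,l},\qquad G_\alpha=\{(s,t)\in\mathcal X:t\le f_\alpha(s)\},$$

and define $I(\alpha)$ by

$$\sqrt{I(\alpha)}=\sum_{l=1}^L2^{dl/4}\Big(\sum_{j\in I_l}|\alpha_{j,l}|\Big)^{1/2}.\tag{2.1}$$

The parameter ranges over any fixed nonempty set $\mathcal A\subset\mathbf R^n$ on which

$$\mu_{d+1}(G_\alpha\triangle G_{\alpha'})=\|f_\alpha-f_{\alpha'}\|_1,\qquad\alpha,\alpha'\in\mathcal A.\tag{2.2}$$

The basic example is $\mathcal A_0=\{\alpha:0\le f_\alpha\le1\}$. This makes explicit a convention of TvdG. They write $\alpha\in\mathbf R^n$, but their edge functions take values in $[0,1]$ by definition, and their proof relies on (2.2), which is their identity (3.2). Remark 1 below shows that the theorem is false without this convention.

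Given $\lambda_n>0$, the classifier is $\hat G_n=G_{\hat\alpha_n}$, where $\hat\alpha_n\in\mathcal A$ is any measurable choice such that

$$R_n(G_{\hat\alpha_n})+\lambda_n\sqrt{I(\hat\alpha_n)}\le\inf_{\alpha\in\mathcal A}\big\{R_n(G_\alpha)+\lambda_n\sqrt{I(\alpha)}\big\}+\frac1n.\tag{2.3}$$

This includes the exact minimizer whenever it exists.

**3. Assumptions.** Let $Q$ be the law of $X$. We use the three assumptions of TvdG, omitting their bound on $L$.

ASSUMPTION A. There are $\kappa\ge1$ and $\sigma_0>0$ such that

$$Q^\kappa(G_\alpha\triangle G^*)\le\sigma_0\,[R(G_\alpha)-R(G^*)],\qquad\alpha\in\mathcal A.\tag{3.1}$$

ASSUMPTION B. The $\psi_{j,l}$ are orthonormal in $L_2(\mu_d)$, and there is $c_\psi\ge1$ such that, at every level $l$,

$$\|\psi_{j,l}\|_1\le c_\psi2^{-dl/2},\qquad j\in I_l,\tag{3.2}$$

$$\sum_{j\in I_l}|\psi_{j,l}(s)|\le c_\psi2^{dl/2},\qquad s\in[0,1]^d,\tag{3.3}$$

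$$2^{dl}/c_\psi\le|I_l|\le c_\psi2^{dl}.\tag{3.4}$$

ASSUMPTION C. The law $Q$ has a Lebesgue density on $\mathcal X$ with values in $[1/q_0,q_0]$, where $1\le q_0<\infty$.

**4. The oracle inequality.** Let $m(\alpha)$ be the highest level at which $\alpha$ has a nonzero coordinate, with $m(0)=0$. Put $N_m=\sum_{l\le m}|I_l|$ and $N(\alpha)=N_{m(\alpha)}$. As in TvdG, define

$$V_n(N)=4c_\kappa\big(4c_dq_0c_\psi^2\sigma_0^{1/\kappa}\lambda_n^2N\big)^{\kappa/(2\kappa-1)},\tag{4.1}$$

where $c_\kappa=\frac{2\kappa-1}{2\kappa}\kappa^{-1/(2\kappa-1)}$ and $c_d=2(2^d-1)/(2^{d/2}-1)^2$. The performance of the oracle is measured by

$$B_n(\delta)=(1+\delta)^2\inf_{\alpha\in\mathcal A}\big\{R(G_\alpha)-R(G^*)+\delta^{-1/(2\kappa-1)}V_n(N(\alpha))\big\}.\tag{4.2}$$

THEOREM 1. *Let Assumptions A–C hold, and let $n\ge3$, $u\ge c_\psi\log n$ and $\lambda_n\ge40\sqrt{q_0c_\psi u/n}$. Then, for every $\delta\in(0,1]$,*

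$$\mathbf P\Big(R(\hat G_n)-R(G^*)>B_n(\delta)+\frac{80u}{n}\Big)\le e^{-u}.\tag{4.3}$$

One choice of $u$ gives the original statement. The condition $d\le\log n$ below is a standing assumption of TvdG.

COROLLARY 1 (Theorem 1 of TvdG). *Let Assumptions A–C hold, with $d\le\log n$ and $n\ge8q_0c_\psi^2$. Take any $C\ge40$ and*

$$\lambda_n=C\sqrt{\frac{q_0c_\psi^2\log^4n}{nd}}.\tag{4.4}$$

*Then, for every $\delta\in(0,1]$,*

$$\mathbf P\bigg(R(\hat G_n)-R(G^*)>B_n(\delta)+2\lambda_n\sqrt{\frac{\log^4n}{n}}\bigg)\le C\exp\Big[-\frac{c_\psi\log^4n}{C^2d}\Big].\tag{4.5}$$

Indeed, put $u=c_\psi d^{-1}\log^4n\ge c_\psi\log n$. Then $\lambda_n=C\sqrt{q_0c_\psi u/n}$, the remainder in (4.5) equals $2C\sqrt{q_0d}\,u/n\ge80u/n$, and $e^{-u}\le Ce^{-u/C^2}$.

REMARK 1. If (2.2) is dropped and the minimization extends over all of $\mathbf R^n$, then (4.5) can fail for every fixed $C$, even when the infimum in (4.2) is restricted to $\mathcal A_0$. An example is given at the end of Section 6.

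**5. Minimax rates and edge estimation.** Take $\mathcal A=\mathcal A_0$, and suppose that $G^*=\{(s,t)\in\mathcal X:t\le f^*(s)\}$ for some $f^*:[0,1]^d\to[0,1]$. Following TvdG, suppose that

$$R(G_\alpha)-R(G^*)\le\sigma_0q_0^\kappa\|f_\alpha-f^*\|_\infty^\kappa,\qquad\alpha\in\mathcal A_0,\tag{5.1}$$

and that, for some $\rho,c_0>0$,

$$\inf_{\alpha\in\mathcal A_0:\,m(\alpha)\le m}\|f_\alpha-f^*\|_\infty\le c_0N_m^{-1/\rho},\qquad m=1,\ldots,L.\tag{5.2}$$

If the first level spans the constants, requiring $\alpha\in\mathcal A_0$ in (5.2) costs at most a factor 2. To see this, replace an approximant $f$ with uniform error $a$ by $(f+a)/(1+2a)$.

THEOREM 2. *Let Assumptions A–C, (5.1) and (5.2) hold, and take $\lambda_n=40c_\psi\sqrt{q_0\log n/n}$. Then*

$$\mathbf ER(\hat G_n)-R(G^*)=O\Big(\Big(\frac{\log n}{n}\Big)^{\kappa/(2\kappa+\rho-1)}\Big),\tag{5.3}$$

$$\mathbf E\|f_{\hat\alpha_n}-f^*\|_1=O\Big(\Big(\frac{\log n}{n}\Big)^{1/(2\kappa+\rho-1)}\Big),\tag{5.4}$$

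*with constants depending only on $d,\kappa,\rho,\sigma_0,q_0,c_\psi$ and $c_0$.*

These are the rates of TvdG for classification and edge estimation, with $\log n$ in place of $\log^4n$. The estimator does not depend on $\kappa$ or $\rho$.

**6. Proofs.** Lemma 1 is a union bound over sparse integer vectors. Lemma 2 shows, by a deterministic argument, that on the same event the penalty dominates the empirical process. Neither lemma uses (2.2).

We need Bernstein's inequality in the following form [Boucheron, Lugosi and Massart (2013), Theorem 2.10]. If $\xi_1,\ldots,\xi_n$ are i.i.d. with $|\xi_1|\le1$ and $n\mathbf E\xi_1^2\le v$, then

$$\mathbf P\Big(\sum_{i=1}^n(\xi_i-\mathbf E\xi_i)>\sqrt{2vx}+x/3\Big)\le e^{-x},\qquad x>0.\tag{6.1}$$

For both lemmas, let Assumptions B and C hold, and fix $n\ge3$, $u\ge c_\psi\log n$ and $\alpha^*\in\mathbf R^n$. Put $\varepsilon=u/(q_0c_\psi n)$ and reparametrize the boundaries as

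$$g_\theta=f_{\alpha^*}+\varepsilon\sum_{j,l}2^{-dl/2}\theta_{j,l}\psi_{j,l},\qquad\theta\in\mathbf R^n.$$

For $r\ge0$, consider the loss that ignores errors inside a strip around the graph of $g_\theta$:

$$h_{\theta,r}(s,t,y)=\big|y-\mathbb 1\{t\le g_\theta(s)\}\big|\;\mathbb 1\{|t-g_\theta(s)|\ge c_\psi\varepsilon r\}.$$

Thus $h_{\theta,0}$ is the usual classification loss. By Assumption C,

$$nQ\{(s,t):|t-g_\theta(s)|<c_\psi\varepsilon r\}\le2nq_0c_\psi\varepsilon r=2ur.\tag{6.2}$$

Let $P$ be the law of $(X,Y)$ and $P_n$ the empirical measure, and put

$$W(\theta,r)=n(P-P_n)h_{\theta,r}.$$

For an integer $k\ge1$, let $\mathcal Z_k$ be the set of vectors in $\mathbf Z^n$ with at most $2c_\psi k$ nonzero coordinates, all of modulus less than $n^2$.

LEMMA 1. *With probability at least $1-e^{-u}$, for all $k\ge1$, $z,z'\in\mathcal Z_k$ and $r\in\{0,k\}$,*

$$W(z,r)-W(z',0)\le6u\big(\sqrt{kD}+k\big),\quad\text{where }D=2r+\sum_{j,l}2^{-dl}|z_{j,l}-z'_{j,l}|.\tag{6.3}$$

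PROOF. The function $\xi=h_{z',0}-h_{z,r}$ is bounded by 1 in modulus. It vanishes except in the strip around $g_z$ and between the graphs of $g_z$ and $g_{z'}$. By (6.2), Assumption C and (3.2),

$$nP\xi^2\le2ur+nq_0\|g_z-g_{z'}\|_1\le uD.$$

By (6.1) with $x=18ku$, each inequality (6.3) therefore fails with probability at most $e^{-18ku}$.

An element of $\mathcal Z_k$ is a sum of $\lfloor2c_\psi k\rfloor$ integer vectors, each having at most one nonzero coordinate, of modulus less than $n^2$. Hence $|\mathcal Z_k|\le(2n^3)^{2c_\psi k}\le e^{8ku}$. Since $e^u\ge3$, the total probability of failure is at most

$$\sum_{k\ge1}2e^{16ku}e^{-18ku}=\frac{2}{e^{2u}-1}\le e^{-u}.\qquad\square$$

LEMMA 2. *On the event of Lemma 1, for all $\alpha\in\mathbf R^n$,*

$$(R-R_n)(G_\alpha)-(R-R_n)(G_{\alpha^*})\le37\sqrt{\frac{q_0c_\psi u}{n}}\sqrt{I(\alpha-\alpha^*)}+\frac{37u}{n}.\tag{6.4}$$

PROOF. Write $f_\alpha=g_\theta$ and $b_l=(\sum_j|\theta_{j,l}|)^{1/2}$, so that $\sum_lb_l=\sqrt{I(\alpha-\alpha^*)/\varepsilon}$. Let $K=\lfloor\sum_lb_l\rfloor+1$. It suffices to show that

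$$W(\theta,0)-W(0,0)\le37uK.\tag{6.5}$$

The left-hand side is at most $2n$, so we may assume that $K<n$.

*Thresholding.* Set $z_{j,l}=0$ if $|\theta_{j,l}|\le b_l$. Otherwise let $z_{j,l}$ be $\theta_{j,l}$ rounded toward zero to an integer. At level $l$ the second case occurs at most $b_l$ times. It also forces $b_l>1$, because then $b_l<|\theta_{j,l}|\le b_l^2$. Consequently,

$$|z_{j,l}|\le|\theta_{j,l}|<n^2,\qquad|\theta_{j,l}-z_{j,l}|\le b_l,\qquad z\in\mathcal Z_K.$$

By (3.3), $|g_\theta-g_z|\le c_\psi\varepsilon\sum_lb_l<c_\psi\varepsilon K$ everywhere. The two boundaries therefore give the same label to every point outside the strip $|t-g_z(s)|<c_\psi\varepsilon K$. So $h_{\theta,0}-h_{z,K}$ vanishes outside this strip and lies in $[0,1]$ inside it. Its empirical mean is nonnegative, and (6.2) gives

$$W(\theta,0)-W(z,K)\le2uK.\tag{6.6}$$

*Coarse levels.* Let $z^l$ be $z$ with all levels above $l$ set to zero, so that $z^0=0$. By (3.4), $N_l\le2c_\psi2^{dl}$, so both $z^l$ and $z^{l-1}$ belong to $\mathcal Z_{2^{dl}}$. Apply (6.3) with $k=2^{dl}$, $r=0$ and $D\le2^{-dl}b_l^2$:

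$$W(z^l,0)-W(z^{l-1},0)\le6u(b_l+2^{dl}).$$

Let $m$ be the largest integer in $\{0,\ldots,L\}$ with $2^{dm}\le K$. Summing over $1\le l\le m$ yields

$$W(z^m,0)-W(0,0)\le6u(K+2K)=18uK.\tag{6.7}$$

*Fine levels.* Apply (6.3) to $z,z^m\in\mathcal Z_K$ with $k=r=K$. Since $2^{dl}>K$ for $m<l\le L$, we have $D\le2K+K^{-1}\sum_lb_l^2\le3K$. Hence

$$W(z,K)-W(z^m,0)\le6(\sqrt3+1)uK\le17uK.\tag{6.8}$$

Adding (6.6), (6.7) and (6.8) gives (6.5). $\square$

The rest of the argument is the deterministic calculation of TvdG.

PROOF OF THEOREM 1. Fix $\alpha^*\in\mathcal A$ and work on the event of Lemma 1. Put $\beta=\hat\alpha_n-\alpha^*$ and $m^*=m(\alpha^*)$. Let $\hat{\mathcal E}$ and $\mathcal E^*$ be the excess risks of $\hat G_n$ and $G_{\alpha^*}$. By (2.3) and Lemma 2,

$$\hat{\mathcal E}\le\mathcal E^*+\lambda_n\Big[\sqrt{I(\beta)}+\sqrt{I(\alpha^*)}-\sqrt{I(\hat\alpha_n)}\Big]+\frac{40u}{n}.\tag{6.9}$$

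Levels $l>m^*$ contribute zero to the bracket. By subadditivity of the square root, a level $l\le m^*$ contributes at most $2\cdot2^{dl/4}(\sum_j|\beta_{j,l}|)^{1/2}$. Orthonormality and (3.3) give

$$\sum_j|\beta_{j,l}|\le\int|f_\beta|\sum_j|\psi_{j,l}|\,d\mu_d\le c_\psi2^{dl/2}\|f_\beta\|_1.$$

So the bracket is at most $2\sqrt{c_\psi\|f_\beta\|_1}\sum_{l\le m^*}2^{dl/2}$. Expanding the square and using (3.4), we find

$$\Big(\sum_{l\le m^*}2^{dl/2}\Big)^2\le\Big(1+2\sum_{i\ge1}2^{-di/2}\Big)\sum_{l\le m^*}2^{dl}\le c_dc_\psi N(\alpha^*).$$

Moreover, by (2.2), Assumptions C and A, and the triangle inequality,

$$\|f_\beta\|_1\le q_0Q(\hat G_n\triangle G_{\alpha^*})\le q_0\sigma_0^{1/\kappa}\big(\hat{\mathcal E}^{1/\kappa}+(\mathcal E^*)^{1/\kappa}\big).$$

With $w=(4c_dq_0c_\psi^2\sigma_0^{1/\kappa}\lambda_n^2N(\alpha^*))^{1/2}$, inequality (6.9) now gives

$$\hat{\mathcal E}\le\mathcal E^*+w\,\hat{\mathcal E}^{1/(2\kappa)}+w\,(\mathcal E^*)^{1/(2\kappa)}+\frac{40u}{n}.$$

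Put $V=\delta^{-1/(2\kappa-1)}V_n(N(\alpha^*))$. For $t\ge0$, Young's inequality with exponents $2\kappa$ and $2\kappa/(2\kappa-1)$ shows that

$$wt^{1/(2\kappa)}=(\kappa\delta t)^{1/(2\kappa)}\cdot w(\kappa\delta)^{-1/(2\kappa)}\le\frac{\delta t}{2}+\frac V4.$$

It follows that $(1-\delta/2)\hat{\mathcal E}\le(1+\delta/2)\mathcal E^*+V/2+40u/n$. Since $(1-\delta/2)^{-1}\le1+\delta\le2$, we have proved that

$$\mathbf P\big(\hat{\mathcal E}>(1+\delta)^2(\mathcal E^*+V)+80u/n\big)\le e^{-u}$$

for each fixed $\alpha^*\in\mathcal A$. Choose a nonrandom sequence of vectors $\alpha^*$ along which $\mathcal E^*+V$ decreases to its infimum. The events in the last display then increase to the event in (4.3). $\square$

PROOF OF THEOREM 2. Use Theorem 1 with $u=c_\psi\log n$ and $\delta=1$. Since risks lie in $[0,1]$, the expected excess risk is at most $B_n(1)+O(\log n/n)$.

Let $M=(n/\log n)^{\rho/(2\kappa+\rho-1)}\in[1,n]$, and let $m$ be the first level with $N_m\ge M$. By (3.4), $N_m\le2^{d+1}c_\psi^2M$. Hence (5.1) and (5.2) give

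$$B_n(1)=O\big(M^{-\kappa/\rho}+(M\log n/n)^{\kappa/(2\kappa-1)}\big),$$

which proves (5.3). Assumptions A and C give $\|f_{\hat\alpha_n}-f^*\|_1\le q_0(\sigma_0\hat{\mathcal E})^{1/\kappa}$, so (5.4) follows by Jensen's inequality. $\square$

EXAMPLE FOR REMARK 1. Let $d=1$, $n=2^L\to\infty$, $Q$ uniform and $Y\equiv1$. Then Assumption A holds on all of $\mathbf R^n$ with $\kappa=\sigma_0=1$. Take $\lambda_n$ from (4.4) and put $\tau=\lambda_n^{3/2}$.

Let $g$ equal $1$, $2$ and $0$ on $[0,0.9]$, $(0.9,1-\tau]$ and $(1-\tau,1]$, respectively. The first level consists of the functions $\psi_1,\psi_2$ obtained from $g,1$ by Gram–Schmidt. Level $l\ge2$ consists of the Haar wavelets on the dyadic subintervals of $[0,1/2]$ of length $2^{-l}$. Assumption B holds with a fixed $c_\psi$, and

$$\sqrt{1.3}\,\Big(\|g\|_2,\ \int\psi_1,\ \int\psi_2\Big)\to(1.3,\ 1.1,\ 0.3).$$

Suppose that $R(G_\alpha)\le\tau/20$, and write the first-level part of $f_\alpha$ as $a+bg$. The last two intervals force $a\ge0.95$ and $a+2b\ge0.95$, so $a+bg\ge0.95$ everywhere. Since $\psi_1\ge0$ and $\psi_2\perp g$, we get $\alpha_i\ge0.95\int\psi_i$ for $i=1,2$. Thus $I(\alpha)\ge(1.33+o(1))\sqrt{2/1.3}$.

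The boundary $g$ itself has $I=(1.3+o(1))\sqrt{2/1.3}$ and empirical risk $O_P(\tau)=o_P(\lambda_n)$. With probability tending to 1, it therefore beats every such $\alpha$ by a fixed multiple of $\lambda_n$. In that case the unconstrained estimator has excess risk greater than $\lambda_n^{3/2}/20$. But the boundary $f\equiv1$ has zero risk and $N=2$, so (4.5) with $\delta=1$ would bound this excess risk by $O(\lambda_n^2)$.

# REFERENCES

Arlot, S. and Bartlett, P. L. (2011). Margin-adaptive model selection in statistical learning. *Bernoulli* **17** 687–713.

Barron, A., Birgé, L. and Massart, P. (1999). Risk bounds for model selection via penalization. *Probab. Theory Related Fields* **113** 301–413.

Bartlett, P. L. (1998). The sample complexity of pattern classification with neural networks: The size of the weights is more important than the size of the network. *IEEE Trans. Inform. Theory* **44** 525–536.

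Birgé, L. and Massart, P. (2000). An adaptive compression algorithm in Besov spaces. *Constr. Approx.* **16** 1–36.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford Univ. Press.

Koltchinskii, V. (2006). Local Rademacher complexities and oracle inequalities in risk minimization. *Ann. Statist.* **34** 2593–2656.

Lecué, G. (2007). Simultaneous adaptation to the margin and to complexity in classification. *Ann. Statist.* **35** 1698–1721.

Loubes, J.-M. and van de Geer, S. (2002). Adaptive estimation with soft thresholding penalties. *Statist. Neerlandica* **56** 453–478.

Mammen, E. and Tsybakov, A. B. (1999). Smooth discrimination analysis. *Ann. Statist.* **27** 1808–1829.

Scott, C. and Nowak, R. (2006). Minimax-optimal classification with dyadic decision trees. *IEEE Trans. Inform. Theory* **52** 1335–1353.

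Tarigan, B. and van de Geer, S. A. (2006). Classifiers of support vector machine type with $\ell_1$ complexity regularization. *Bernoulli* **12** 1045–1076.

Tsybakov, A. B. (2004). Optimal aggregation of classifiers in statistical learning. *Ann. Statist.* **32** 135–166.

Tsybakov, A. B. and van de Geer, S. A. (2005). Square root penalty: Adaptation to the margin in classification and in edge estimation. *Ann. Statist.* **33** 1203–1224.

van de Geer, S. (2000). *Empirical Processes in M-Estimation.* Cambridge Univ. Press.
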